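# Four conjugates suffice: sharp simplicity theorems for right-angled buildings of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace proved that the type-preserving automorphism group of a thick, semi-regular, irreducible, non-spherical right-angled building of finite rank is simple. We prove that every element fixing a chamber is a product of four conjugates of $g^{\pm1}$, for every $g\ne1$, and that four is optimal for every such building. For an arbitrary element we determine the number of conjugates needed, up to absolute constants. In arbitrary rank, the group is always topologically simple, and it is abstractly simple if and only if the Coxeter diagram has a finite dominating set. The bound of four and the criterion extend to universal groups.

## 1. Introduction

Throughout, $(W,I)$ is a right-angled Coxeter system, with $I$ of **any cardinality**. Its *diagram* is the graph on $I$ in which $i,j$ are *neighbours* when $m_{ij}=\infty$. We assume that the diagram is connected and that $|I|\ge2$. For $D\subseteq I$ put
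$$D^\perp=\{i\in I\setminus D:\ i\text{ has no neighbour in }D\}.$$
The set $D$ is *dominating* if $D^\perp=\varnothing$. In finite rank, $I$ itself is a finite dominating set.

Let $X$ be a semi-regular building of type $(W,I)$, identified with its set of chambers, and let $\delta$ be its Weyl distance. Every $i$-panel has the same cardinality $q_i\ge2$, possibly infinite. Graph products give such buildings for all parameters [Dav]. The building is *thick* if all $q_i\ge3$. Let $G=\operatorname{Aut}(X)^+$ be the group of type-preserving automorphisms, with the topology of pointwise convergence. Write $\|h\|_g$ for the least number of conjugates of $g^{\pm1}$ whose product is $h$.

### Previous results

Caprace [Cap, Theorem 1.1] proved that $G$ is simple and strongly transitive when $X$ is thick and $I$ is finite. This extended results of Tits [Tit] and Haglund–Paulin [HP].

Simplicity was then extended to universal groups by De Medts–Silva–Struyve [DSS], Bossaert–De Medts [BD1] and Caprace–De Medts [CD]. There are related theorems for restricted universal groups [BD2] and for cube complexes [Laz]. These works concern finite rank or finite dimension.

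For thick trees, Gismatullin [Gis] proved that $\|h\|_g\le8$ for all $h$ and all $g\neq1$, and remarked that he did not expect $8$ to be sharp. In finite rank at least three, $G$ has an infinite-dimensional space of homogeneous quasimorphisms, by Caprace–Fujiwara [CF, Theorem 1.1]. So no bound valid for all $h$ exists there. In particular, the unpublished bounded simplicity statement reported in the introduction of [Cap] can hold only in rank two. I know of no published upper bound for $\|h\|_g$ in higher rank.

### New results

**Theorem A.** *Let $X$ be thick, of arbitrary rank. Then $G$ is strongly transitive and topologically simple. It has a smallest non-trivial normal subgroup, which is dense and abstractly simple. The group $G$ is abstractly simple if and only if the diagram has a finite dominating set.*

For example, let $I=\mathbb Z$. If only consecutive generators commute, then $G$ is simple. If only consecutive generators fail to commute, then $G$ is not simple.

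The next theorem is new already in finite rank. Fix a chamber $c$ and put $\rho(h)=\delta(c,hc)$. Let $Q(\cdot)$ denote the space of homogeneous quasimorphisms.

**Theorem B.** *Let $X$ be thick, and suppose that the diagram has a finite dominating set.*

1. *Let $\mathcal C$ be any non-trivial conjugacy class of $G$. If $\delta(y,hy)^2=1$ for some chamber $y$, in particular if $h$ fixes a chamber, then $h\in\mathcal C\,\mathcal C^{-1}\mathcal C\,\mathcal C^{-1}$.*
2. *There are non-trivial $g,h\in G$ fixing $c$ with $\|h\|_g=4$.*
3. *Let $g,h\in G$ with $g\neq1$. Let $m$ be the word length of $\rho(h)$ in $W$ with respect to all involutions and all conjugates of $\rho(g)^{\pm1}$. Then*
$$m/4\ \le\ \|h\|_g\ \le\ 5m+4 .$$
4. *There is an embedding $\iota:W\to G$ for which restriction $Q(G)\to Q(W)$ is an isomorphism.*
5. *The supremum of $\|h\|_g$ over all $h$ and all $g\ne1$ is exactly $4$ if $|I|=2$, and is infinite otherwise.*

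Part 5 replaces Gismatullin's $8$ by the optimal constant. Part 4 identifies the space that Caprace and Fujiwara showed to be infinite-dimensional.

To state the version for universal groups, fix sets $\Omega_i$ of cardinality $q_i$. A *colouring* is a family $\lambda$ of maps $\lambda_i:X\to\Omega_i$ such that $\lambda_i$ is bijective on each $i$-panel and constant on each panel of another type. Fix a colouring $\lambda$ and arbitrary groups $F_i\le\operatorname{Sym}(\Omega_i)$.

A colouring $\mu$ is *admissible* if on each $i$-panel we have $\mu_i=f\circ\lambda_i$ for some $f\in F_i$ depending on the panel. The *universal group* is
$$U=\{g\in G:\lambda\circ g\text{ is admissible}\}.$$
Let $U^+$ be the subgroup generated by the chamber stabilisers of $U$. Let $M\le U^+$ be generated by the elements of $U$ that fix pointwise a residue of type $D^\perp$ for some finite $D$. Both subgroups are normal in $U$.

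Let $I_F$ be the set of $i$ for which $F_i$ does not act freely. **We assume $I_F\neq\varnothing$**, since otherwise $U^+=1$. We choose $\lambda$ so that, at some chamber $c_0$, the colour $\lambda_i(c_0)$ has non-trivial stabiliser in $F_i$ for all $i\in I_F$. Such a chamber always exists if $I$ is finite or if all $F_i$ are transitive.

**Theorem C.** *The following hold in any rank, without assuming thickness.*

1. *Let $1\ne g\in U$ and let $\mathcal C$ be the set of $M$-conjugates of $g$. If $h\in U$ fixes pointwise a residue of type $D^\perp$ with $D$ finite, then $h\in\mathcal C\,\mathcal C^{-1}\mathcal C\,\mathcal C^{-1}$.*
2. *The group $M$ is simple and dense in $U^+$. It lies in every non-trivial subgroup of $U$ that it normalises.*
3. *The group $U^+$ is simple if and only if $D^\perp\cap I_F=\varnothing$ for some finite $D$. In that case, part 1 applies to every $h\in U$ fixing a chamber.*

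### Method

The main step is Proposition 3.2: for suitable hyperbolic $a$, the element $ha$ is conjugate to $a$. We then construct such an $a$ from two conjugates of $g^{\pm1}$ and write $h=(ha)a^{-1}$. No earlier simplicity theorem is used.

The infinite product in Proposition 3.2 comes from Tits' commutator lemma [Tit, Lemma 4.3]. The proposition is analogous to the version of Lang's theorem for straight elements of affine Weyl groups [He]. Producing a translation from two conjugates is also the first step in [Gis]. Colourings and tree-wall trees are taken from [DSS].

## 2. Preliminaries

### Words

We use Tits' solution of the word problem. A word in $I$ is reduced if and only if any two occurrences of a letter are separated by a neighbour of that letter. Reduced words for the same element differ by swaps of adjacent commuting letters. Thus the support $\operatorname{supp}(w)$, the length $|w|$ and the number $|w|_i$ of occurrences of $i$ are well defined.

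A product of elements is *reduced* if their lengths add. We write $u\le w$, and call $u$ a *prefix* of $w$, if $u\cdot(u^{-1}w)$ is reduced.

Order the positions in a reduced word for $w$ by the transitive closure of the relation "$p$ is earlier than $p'$, and their letters are equal or neighbours". This poset, the *heap* of $w$, depends only on $w$. Prefixes of $w$ correspond to its down-closed subsets.

Let $\operatorname{In}(w)$ be the set of letters that begin some reduced word for $w$, and put $\operatorname{Ter}(w)=\operatorname{In}(w^{-1})$. Neither set contains two neighbours, so neither equals $I$. The description of reduced words gives:

* **(W1)** The product $uv$ is reduced if and only if $\operatorname{Ter}(u)\cap\operatorname{In}(v)=\varnothing$.
* **(W2)** In that case $\operatorname{In}(uv)=\operatorname{In}(u)\cup(\operatorname{In}(v)\cap\operatorname{supp}(u)^\perp)$, and symmetrically for $\operatorname{Ter}$.

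A *walk* from $r$ to $t$ is a non-empty word, starting with $r$ and ending with $t$, whose consecutive letters are neighbours. It is reduced, with $\operatorname{In}=\{r\}$ and $\operatorname{Ter}=\{t\}$.

### Buildings

Write $\operatorname{Res}_J(x)$ for the $J$-residue of $x$. We use the following standard facts [AB, Chapter 5]. They hold in infinite rank because any finite set of chambers lies in a residue of finite rank.

* **(B1)** If $\delta(x,y)\delta(y,z)$ is reduced, it equals $\delta(x,z)$. If $u\le\delta(x,z)$, there is a unique $y$ with $\delta(x,y)=u$ and $\delta(y,z)=u^{-1}\delta(x,z)$.
* **(B2)** On an $i$-panel, $\delta(x,\cdot)$ takes a value $w$ at one chamber, the *gate*, and the longer value $wi$ at all the others.
* **(B3)** If $K\subseteq J^\perp$, a residue of type $J\cup K$ is the product of a $J$-residue and a $K$-residue.

Fix $i\in I$. Call the residues of type $\{i\}\cup i^\perp$ *walls*, and those of type $I\setminus\{i\}$ *regions*. They are the vertices of a bipartite graph $T_i$. Its edges are the $i^\perp$-residues, each joining the wall and the region that contain it.

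*The graph $T_i$ is a tree.* It is connected because $X$ is. Consider a path $R_0,H_1,R_1,\dots,H_n,R_n$ without backtracking, where $n\geq1$, and pick a chamber $x_1$ in its first edge. Given $x_k$ in the edge $R_{k-1}H_k$, let $y_k$ be the chamber of the edge $H_kR_k$ that is $i$-adjacent to $x_k$. For $k<n$, let $x_{k+1}$ be a chamber of the next edge nearest to $y_k$.

Then $u_k=\delta(y_k,x_{k+1})$ is non-trivial and does not involve $i$, and $\operatorname{Ter}(u_k)$ consists of neighbours of $i$. By (W1) and (W2), the product $iu_1i\cdots u_{n-1}i$ is reduced. Hence $\delta(x_1,y_n)$ involves $i$, and $R_n\neq R_0$.

By (B3), the $i$-th component of a colouring is the same thing as a labelling of the regions of $T_i$ that is bijective onto $\Omega_i$ around each wall. Colourings therefore exist, with any prescribed value at one chamber.

**Lemma 2.1** (cf. [DSS, Proposition 2.44]). *Let $\lambda,\mu$ be any colourings and suppose $\mu(x)=\lambda(y)$. There is a unique $g\in G$ with $gx=y$ and $\lambda\circ g=\mu$. If $h\in G$ satisfies $hx=y$, and $\lambda\circ h=\mu$ along a gallery starting at $x$, then $g=h$ along that gallery.*

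*Proof.* A chamber of a given panel is determined by its colour. This gives uniqueness and the last assertion.

For existence, give each $\Omega_i$ a group structure. Let $\Gamma$ be their graph product, in which $\Omega_i$ and $\Omega_j$ commute when $m_{ij}=2$. For $\alpha\in\Omega_i$, let $z\cdot\alpha$ be the chamber in the $i$-panel of $z$ with $\mu_i(z\cdot\alpha)=\mu_i(z)\alpha$. By (B3) this defines a right action of $\Gamma$, which is transitive. A shortest expression of an element of $\Gamma$ has reduced type, so the action is free by (B1).

Similarly, $\lambda$ defines a simply transitive action $*$. Put $g(x\cdot\gamma)=y*\gamma$. This bijection maps $i$-panels onto $i$-panels and satisfies $\lambda\circ g=\mu$. ∎

**Lemma 2.2.** *Let $A\subseteq W$ be gallery-connected, and let $\varphi,\varphi':A\to X$ preserve Weyl distance. Then $g\circ\varphi=\varphi'$ for some $g\in G$.*

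*Proof.* Fix two colours in each $\Omega_i$. The edges of $T_i$ meeting $\varphi(A)$ form a subtree. Label the region of $\varphi(w)$ with the first or second colour according to the parity of $|w|_i$. Since $\varphi$ preserves Weyl distance, this is well defined, and each wall has at most two labelled neighbours, with distinct labels. Extend the labelling outwards through $T_i$. Doing this for every $i$ gives a colouring $\mu$.

Construct $\mu'$ from $\varphi'$ in the same way, so that $\mu\circ\varphi=\mu'\circ\varphi'$. Lemma 2.1 gives $g$ with $\mu'\circ g=\mu$ and $g\varphi(w_0)=\varphi'(w_0)$ for one $w_0\in A$. The equality propagates along galleries in $A$. ∎

Taking $A=W$ shows that $G$ is strongly transitive. Taking for $A$ a minimal gallery shows, for any chamber $c$ and any $a,b\in G$, that
$$\delta(c,ac)=\delta(c,bc)\ \Longrightarrow\ b\in G_c\,a\,G_c. \tag{1}$$

## 3. A conjugacy theorem

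Fix any chamber $c$. For $A\subseteq W$ put $X(A)=\{y:\delta(c,y)\in A\}$.

**Lemma 3.1.** *Let $A_+,A_-\subseteq W$ be non-empty and closed under prefixes. Suppose that $h\in U$ fixes $X(A_+\cap A_-)$ pointwise. Then $h=k_-k_+$, where $k_\pm\in U$ fixes $X(A_\pm)$ pointwise.*

*Proof.* For $1\le n\le|w|_i$, let $w[i,n]$ be the least prefix of $w$ with $n$ occurrences of $i$. In the heap, it is the down-set of the $n$-th occurrence of $i$. If $u\le w$ and $n\le|u|_i$, then $u[i,n]=w[i,n]$.

For a chamber $y$ with $w=\delta(c,y)$, let $p_i(y)$ be the first of $w[i,1],w[i,2],\dots$ that is not in $A_+\cap A_-$, if there is one. We claim that
$$p_i(y)\text{ undefined}\ \Longrightarrow\ \lambda_i(hy)=\lambda_i(y). \tag{2}$$
Indeed, put $u=w[i,|w|_i]$, or $u=1$ if $|w|_i=0$. Then $u\in A_+\cap A_-$. So $h$ fixes the chamber $y'$ with $\delta(c,y')=u$ and $\delta(y',y)=u^{-1}w$. The element $\delta(y',y)=\delta(y',hy)$ does not involve $i$, which proves (2).

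Define
$$\mu_i(y)=\begin{cases}\lambda_i(hy)&\text{if }p_i(y)\text{ is defined and lies in }A_+,\\ \lambda_i(y)&\text{otherwise.}\end{cases}$$

On a panel of type $j\ne i$, the function $p_i$ is constant or nowhere defined, by (B2). So $\mu_i$ is constant there.

Now consider an $i$-panel. If $p_i$ is defined at the gate, it is constant on the panel. If not, the two formulas for $\mu_i$ agree at the gate by (2), and a single formula applies at all the other chambers. In either case $\mu_i$ equals $\lambda_i\circ h$ on the whole panel or equals $\lambda_i$ on the whole panel.

Thus $\mu$ is an admissible colouring with $\mu(c)=\lambda(c)$. Let $k_-\in U$ fix $c$ and satisfy $\lambda\circ k_-=\mu$.

On $X(A_+)$, each $p_i(y)$ is undefined or lies in $A_+$, so $\mu=\lambda\circ h$. On $X(A_-)$, each $p_i(y)$ is undefined or lies in $A_-\setminus A_+$, so $\mu=\lambda$. Both sets are unions of galleries starting at $c$. By Lemma 2.1, $k_-=h$ on $X(A_+)$ and $k_-=1$ on $X(A_-)$. Put $k_+=k_-^{-1}h$. ∎

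**Proposition 3.2.** *Let $a\in U$ and $w=\delta(c,ac)$, and suppose $\operatorname{In}(w)\cap\operatorname{Ter}(w)=\varnothing$. Put $D=\operatorname{supp}(w)$, and let $K$ be the pointwise stabiliser of $\operatorname{Res}_{D^\perp}(c)$ in $U$. Then for every $h\in K$, the element $ha$ is conjugate to $a$ by an element of $K$.*

*Proof.* Let $V_\pm=\{v\in W:w^{\pm1}\le v\}$, and let $A_\pm$ be the set of prefixes of elements of $V_\pm$. By (W2),
$$\operatorname{In}(v)\subseteq\operatorname{In}(w^{\pm1})\cup D^\perp\qquad(v\in V_\pm). \tag{3}$$

**Step 1: $A_+\cap A_-=\langle D^\perp\rangle$.**

If $z\in\langle D^\perp\rangle$, then $zw^{\pm1}=w^{\pm1}z$ is reduced, so $z\in A_+\cap A_-$.

Conversely, suppose that $z$ is a shortest element of $A_+\cap A_-$ outside $\langle D^\perp\rangle$. Then $z=z's$ with $z'\in\langle D^\perp\rangle$ and $s\in I\setminus D^\perp$. Choose $v\in V_+$ with $z\le v$, and regard $z$ and $w$ as down-sets in the heap of $v$.

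Suppose $s\notin D$. Then $s$ has a neighbour $t\in D$. The occurrence of $s$ in $z$ is outside $w$, so it lies above an occurrence of $t$ in $w$. Hence $t$ occurs in $z'$, which is impossible.

So $s\in D$, and $s$ commutes with $z'$. Thus $s\in\operatorname{In}(z)\subseteq\operatorname{In}(v)$, and (3) gives $s\in\operatorname{In}(w)$. In the same way $s\in\operatorname{In}(w^{-1})$, contrary to the hypothesis.

**Step 2: if $b\in U$ and $\delta(c,bc)=w$, then $b^{\pm1}X(V_\pm)\subseteq X(V_\pm)$, and for $n\geq1$ the element $b^{\pm n}$ maps the ball of radius $n-1$ about $c$ into $X(V_\pm)$.**

By symmetry it suffices to treat the sign $+$. Let $v=\delta(c,y)\in V_+$. By (3) and (W1), the product $wv$ is reduced, so $\delta(c,by)=wv\in V_+$. In particular $\delta(c,b^nc)=w^n$, and this is a reduced product of $n$ copies of $w$.

If $w^l\le v$ with $l\geq1$, and $s\in I$, then $w^{l-1}\le vs$. Indeed, passing from $v$ to $vs$ either appends $s$ or deletes the last occurrence of $s$. That occurrence cannot lie in the first $l-1$ copies of $w$.

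If $y$ is at distance $r<n$ from $c$, apply this observation along a gallery of length $r$ from $b^nc$ to $b^ny$. It gives $w^{n-r}\le\delta(c,b^ny)$, as required.

**Step 3: if $b$ is as in Step 2, and $k\in U$ fixes $X(A_-)$ or $X(A_+)$ pointwise, then $kb$ is $K$-conjugate to $b$.**

Suppose first that $k$ fixes $X(A_-)$, and put $k_n=b^nkb^{-n}$ for $n\ge0$. By Step 2, $k_n$ fixes $c$, the set $X(V_-)$, and the ball of radius $n-1$ about $c$. Every chamber of $X(A_-)$ lies on a minimal gallery from $c$ to a chamber of $X(V_-)$. So $k_n$ fixes $X(A_-)$ by (B1), and $k_n\in K$ by Step 1.

The products $k_0k_1\cdots k_n$ preserve each ball about $c$, and their restrictions to it are eventually constant. They therefore converge to an automorphism $x$. Every panel lies in a ball, so $x\in U$, and hence $x\in K$. By construction $x=k\cdot bxb^{-1}$, that is, $kb=xbx^{-1}$.

If instead $k$ fixes $X(A_+)$, apply this argument to $k^{-1}$ and $b^{-1}$, with the signs exchanged. Taking inverses shows that $bk$ is $K$-conjugate to $b$. Since $k\in K$, so is $kb=k(bk)k^{-1}$.

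**Step 4.** By Step 1 and Lemma 3.1, write $h=k_-k_+$. Since $k_+$ fixes $c$, we have $\delta(c,k_+ac)=w$. By Step 3, $ha=k_-(k_+a)$ is $K$-conjugate to $k_+a$, which is $K$-conjugate to $a$. ∎

## 4. Putting a conjugate in general position

Throughout this section fix $i\in I_F$ and a non-trivial $f\in F_i$ with a fixed point. In particular $q_i\ge3$.

**Lemma 4.1.** *Let $c\in X$, let $r,t\in I$, and let $D\subseteq I$ be finite. There is $x\in M$ such that $\delta(c,xc)$ is a walk from $r$ to $t$ whose support contains $D$.*

*Proof.* Given $s\in I$, choose a walk $pi$ from $s$ to $i$ such that the word $p$ contains all letters of $D$ and contains $i$ at least twice. Follow a gallery of type $p$ from $c$. At each step of type $i$ we may choose any new $i$-colour. As $q_i\ge3$, we can arrange to end at a chamber $e$ whose $i$-colour is moved by $f$.

Let $e_0$ be a chamber in the $i$-panel of $e$ whose $i$-colour is fixed by $f$. By Lemma 2.1 there is $x_s\in U$ fixing $e_0$, with $\lambda_i\circ x_s=f\circ\lambda_i$ and $\lambda_j\circ x_s=\lambda_j$ for $j\ne i$. It fixes $\operatorname{Res}_{i^\perp}(e_0)$ pointwise, so $x_s\in M$. Moreover $\delta(e,x_se)=i$. Hence $\delta(c,x_sc)=pip^{-1}$, a walk from $s$ to $s$.

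Finally, choose a walk $s_1\cdots s_n$ from $r$ to $t$. By (B1), the element $x=x_{s_1}\cdots x_{s_n}$ has the required property. ∎

**Lemma 4.2.** *Let $y,c\in X$, let $r,t\in I$, and let $D$ be finite. There is $x\in M$ such that $v=\delta(y,xc)$ satisfies $\operatorname{In}(v)=\{r\}$, $\operatorname{Ter}(v)=\{t\}$ and $D\subseteq\operatorname{supp}(v)$.*

*Proof.* Put $u=\delta(y,c)$. Enlarge $D$ so that it contains $\operatorname{supp}(u)$ and a pair of neighbours.

Choose $t'\in D\setminus\operatorname{In}(u)$. Take $x_1\in M$ such that $p=\delta(y,x_1y)$ is a walk from $r$ to $t'$ with support containing $D$. Then $pu$ is reduced and $\operatorname{In}(pu)=\{r\}$.

Choose $r'\in D\setminus\operatorname{Ter}(pu)$. Take $x_2\in M$ such that $p'=\delta(c,x_2c)$ is a walk from $r'$ to $t$ with support containing $\operatorname{supp}(pu)$. By (W1) and (W2), $v=pup'$ is reduced and has the required properties. Applying (B1) to $y,\ x_1y,\ x_1c,\ x_1x_2c$ gives $v=\delta(y,x_1x_2c)$. ∎

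**Lemma 4.3.** *If $1\ne g\in G$, there is a chamber $y$ such that $u=\delta(y,gy)$ satisfies $\operatorname{In}(u)\cap\operatorname{Ter}(u)\ne\varnothing$.*

*Proof.* Suppose there is no such chamber, and choose $y$ with $u=\delta(y,gy)\ne1$.

If $\operatorname{supp}(u)\ne I$, some $j\notin\operatorname{supp}(u)$ has a neighbour in $\operatorname{supp}(u)$. Then $juj$ is reduced, and it equals $\delta(y',gy')$ whenever $\delta(y,y')=j$. This contradicts our assumption. So $u$ involves $i$.

Write $u=su'$ in reduced form, with $s\in I$. Let $y'$ be the chamber in the $s$-panel of $y$ with $\delta(y',gy)=u'$. Since $s\notin\operatorname{Ter}(u)\supseteq\operatorname{Ter}(u')$, the product $u's$ is reduced and equals $\delta(y',gy')$. By repeating this cyclic shift, we may assume $s=i$.

Now take $y''\neq y,y'$ in that $i$-panel. By (B2), $\delta(y'',gy)=u$. Since $i\notin\operatorname{Ter}(u)$, the product $ui$ is reduced and equals $\delta(y'',gy'')$. It begins and ends with $i$, a contradiction. ∎

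**Proposition 4.4.** *Let $1\ne g\in G$, $c\in X$ and $t\in I$, and let $D$ be finite. There is an $M$-conjugate $g'$ of $g$ such that $w=\delta(c,g'c)$ satisfies $\operatorname{In}(w)=\operatorname{Ter}(w)=\{t\}$ and $D\subseteq\operatorname{supp}(w)$.*

*Proof.* Take $y,u$ from Lemma 4.3, and let $r$ be a neighbour of a letter in $\operatorname{In}(u)\cap\operatorname{Ter}(u)$. Then
$$r\notin\operatorname{In}(u)\cup\operatorname{Ter}(u)\cup\operatorname{supp}(u)^\perp.$$
Take $x$ and $v=\delta(y,xc)$ from Lemma 4.2, with $\operatorname{supp}(v)\supseteq D\cup\operatorname{supp}(u)$. Then $uv$ is reduced and $\operatorname{In}(uv)=\operatorname{In}(u)$. So $v^{-1}uv$ is reduced. By (W2), its only initial letter and its only terminal letter are $t$.

Applying (B1) to $xc,\ y,\ gy,\ gxc$ gives $\delta(xc,gxc)=v^{-1}uv$. Take $g'=x^{-1}gx$. ∎

## 5. Proofs of Theorems C and A

**Proof of C(1).** Let $h$ fix $\operatorname{Res}_{D^\perp}(c)$ pointwise. Enlarge $D$ so that it contains two distinct letters $s,t$. Proposition 4.4 gives $g_1,g_2\in\mathcal C$ such that the elements $w_n=\delta(c,g_nc)$ have support containing $D$, and
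$$\operatorname{In}(w_1)=\operatorname{Ter}(w_1)=\{s\},\qquad \operatorname{In}(w_2)=\operatorname{Ter}(w_2)=\{t\}.$$
Put $a=g_1g_2^{-1}$. Then $w=\delta(c,ac)=w_1w_2^{-1}$ satisfies $\operatorname{In}(w)=\{s\}$, $\operatorname{Ter}(w)=\{t\}$ and $\operatorname{supp}(w)^\perp\subseteq D^\perp$. By Proposition 3.2, $ha$ is $M$-conjugate to $a$. Therefore
$$h=(ha)\,g_2g_1^{-1}\in\mathcal C\,\mathcal C^{-1}\mathcal C\,\mathcal C^{-1}.\qquad∎$$

**Proof of C(2).** By Lemma 4.1, $M\neq1$. By part 1, a non-trivial subgroup of $U$ normalised by $M$ contains all generators of $M$. In particular, $M$ is simple.

For density, let $h\in U$ fix a chamber $c$, and let $D$ be finite. Put $\mu_i=\lambda_i\circ h$ for $i\in D$ and $\mu_i=\lambda_i$ otherwise. This admissible colouring equals $\lambda\circ h$ on $\operatorname{Res}_D(c)$ and equals $\lambda$ on $\operatorname{Res}_{D^\perp}(c)$. Lemma 2.1 gives an element of $M$ that agrees with $h$ on $\operatorname{Res}_D(c)$. Every finite set of chambers lies in such a residue. So the closure of $M$ contains every chamber stabiliser of $U$. ∎

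**Proof of C(3).** By part 2, $U^+$ is simple if and only if $U^+=M$.

Suppose $D^\perp\cap I_F=\varnothing$ with $D$ finite. For $i\in D^\perp$, an element of $U$ that fixes one chamber of an $i$-panel fixes the whole panel. So an element fixing $c$ fixes $\operatorname{Res}_{D^\perp}(c)$ pointwise. Thus $U^+=M$, and part 1 applies as claimed.

Conversely, suppose that $D^\perp\cap I_F\ne\varnothing$ for every finite $D$. For $g\in U$, let $\sigma_i(g,x)\in F_i$ be the permutation with $\lambda_i\circ g=\sigma_i(g,x)\circ\lambda_i$ on the $i$-panel of $x$. By (B3), it depends only on the $i^\perp$-residue of $x$. Hence
$$\sigma_i(g,x)=\sigma_i(g,y)\qquad\text{for all }i\in\operatorname{supp}(\delta(x,y))^\perp.$$
Since $(D\cup D')^\perp=D^\perp\cap D'^\perp$, the set
$$L=\{g\in U:\text{ for some finite }D,\ \sigma_i(g,x)=1\text{ for all }i\in D^\perp\}$$
does not depend on $x$. The identity $\sigma_i(gh,x)=\sigma_i(g,hx)\sigma_i(h,x)$ then shows that $L$ is a subgroup. It contains the generators of $M$.

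For $i\in I_F$ choose $1\neq f_i\in F_i$ fixing $\lambda_i(c_0)$, and put $f_i=1$ for the other $i$. Lemma 2.1 gives $h\in U$ fixing $c_0$ with $\lambda_i\circ h=f_i\circ\lambda_i$ for all $i$. Then $h\in U^+\setminus L$, so $M\ne U^+$. ∎

**Proof of Theorem A.** Strong transitivity follows from Lemma 2.2. Take $F_i=\operatorname{Sym}(\Omega_i)$, so that $U=G$ and $I_F=I$. By thickness and Lemma 2.1, any two adjacent chambers are exchanged by an automorphism fixing a third chamber of their panel. Thus $U^+$ is chamber-transitive. It contains a chamber stabiliser, so $U^+=G$. Now apply C(2) and C(3). ∎

## 6. Proof of Theorem B

In this section $X$ is thick and the diagram has a finite dominating set. We take $F_i=\operatorname{Sym}(\Omega_i)$, so that $M=U=G$.

### Part 1

As the base chamber is arbitrary, we may assume $y=c$. Put $e=h^{-1}c$, so that $\delta(c,e)^2=1$.

Every $u\in W$ with $u^2=1$ has a reduced factorisation $pkp^{-1}$, where $k$ is a product of distinct commuting letters. To see this, note that $\operatorname{In}(u)=\operatorname{Ter}(u)$. If an initial letter $s$ occurs at least twice, then $u=su's$ is reduced, and we use induction. Otherwise every minimal element of the heap is also maximal, so the heap is an antichain.

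Apply this to $\delta(c,e)$. By (B1) there are chambers $c',e'$ with $\delta(c,c')=\delta(e,e')=p$ and $\delta(c',e')=k$. By (B3) and thickness, some chamber $d$ has $\delta(c',d)=\delta(e',d)=k$. Hence
$$\delta(c,d)=\delta(e,d)=pk=:z.$$

Choose $s\notin\operatorname{Ter}(z)$. By Proposition 4.4 there is $g_1\in\mathcal C$ such that $u=\delta(d,g_1d)$ has dominating support and $\operatorname{In}(u)=\operatorname{Ter}(u)=\{s\}$. Then $w_1=zuz^{-1}$ is reduced, and
$$\operatorname{In}(w_1)=\operatorname{Ter}(w_1)=\operatorname{In}(z)\cup(\{s\}\cap\operatorname{supp}(z)^\perp).$$
Choose $t\notin\operatorname{In}(w_1)$. Take $g_2\in\mathcal C$ such that $w_2=\delta(c,g_2c)$ has dominating support and $\operatorname{In}(w_2)=\operatorname{Ter}(w_2)=\{t\}$.

The product $w=w_1w_2^{-1}$ is reduced and has dominating support. Moreover $\operatorname{In}(w)=\operatorname{In}(w_1)$ is disjoint from $\operatorname{Ter}(w)=\{t\}$.

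Put $a=g_1g_2^{-1}$. Apply (B1) to the chambers $d,\ g_1d,\ g_1c,\ ac$, preceded by either $c$ or $e$. This gives $\delta(c,ac)=\delta(e,ac)=w$, so $\delta(c,hac)=\delta(c,ac)$.

By (1), $ha=b_1ab_2$ with $b_1,b_2\in G_c$. This element is conjugate to $b_2b_1a$, and hence to $a$ by Proposition 3.2. Therefore $h=(ha)a^{-1}\in\mathcal C\,\mathcal C^{-1}\mathcal C\,\mathcal C^{-1}$. ∎

### Part 2

Fix neighbours $s,t$, and let $G$ act on the tree $T_s$. An *exit* of an automorphism is a fixed vertex adjacent to a vertex that is not fixed.

We use the following standard fact [Ser, I.6.5]. If two automorphisms have disjoint non-empty fixed subtrees at distance $d$, their product is a translation of length $2d$. The shortest path between those subtrees joins an exit to an exit.

*Construction of $g$.* Let $H_0$ be the wall containing $c$, and let $\tau$ be a transposition of $\Omega_s$ fixing $\lambda_s(c)$. The two colours moved by $\tau$ determine two branches of $T_s$ at $H_0$. Replace $\lambda_s$ by $\tau\circ\lambda_s$ on the regions in these two branches, and change nothing else. This gives a colouring $\mu$.

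Let $g$ fix $c$ and satisfy $\lambda\circ g=\mu$. By Lemma 2.1, $g$ exchanges the two branches and fixes all other branches at $H_0$ pointwise. The same holds for $g^{-1}$. Every conjugate of $g^{\pm1}$ therefore has exactly one exit, which is a wall.

*Construction of $h$.* Let $\tau'$ be a transposition of $\Omega_t$ fixing $\lambda_t(c)$. Let $h$ fix $c$, with $\lambda_t\circ h=\tau'\circ\lambda_t$ and $\lambda_j\circ h=\lambda_j$ for $j\neq t$.

Since $h$ preserves $\lambda_s$, it fixes all neighbours of any wall that it fixes. So its exits are regions. Also, every region contains a $t$-panel, while $\lambda_t$ is constant on each wall. Hence **every region has a neighbour moved by $h$**.

*Three factors do not suffice.* Suppose $h=g_1g_2g_3$, where each $g_n$ is trivial or conjugate to $g^{\pm1}$. Then
$$g_1g_2=h\,g_3^{-1},\qquad g_2g_3=g_1^{-1}h,\qquad g_1g_3=h\,(g_3^{-1}g_2^{-1}g_3).$$
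If two of the $g_n$ had disjoint fixed subtrees, the corresponding left side would be a translation of length divisible by $4$. But each right side either fixes a vertex or is a translation of length $2$ modulo $4$.

So the three fixed subtrees meet pairwise, and therefore have a common vertex. No region is an exit of any $g_n$, so we may take this vertex to be a wall $H$.

If $H$ is not an exit of $g_n$, then $g_n$ fixes the ball of radius $2$ about $H$. Otherwise $g_n$ exchanges two branches at $H$ and fixes the others pointwise. The product $h$ fixes all neighbours of $H$. So the second case occurs either for no $n$, or for exactly two values of $n$ with the same pair of branches.

As $q_s\ge3$, some region adjacent to $H$ is fixed, together with all its neighbours, by every $g_n$. The same then holds for $h$, a contradiction. Thus $\|h\|_g\ge4$, and part 1 gives equality. ∎

### Parts 3 and 4

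The next lemma is a form of the description of triangles in quasi-median graphs (see [Gen]).

**Lemma 6.1.** *For any chambers $x,y,z$ there is $r\in W$ with $r^2=1$ and $\delta(x,z)=\delta(x,y)\,r\,\delta(y,z)$.*

*Proof.* Put $u=\delta(x,y)$ and $v=\delta(y,z)$, and use induction on $|u|+|v|$. Let $k$ be the product of the commuting letters in $J=\operatorname{Ter}(u)\cap\operatorname{In}(v)$. Write $u=u'k$ and $v=kv'$ in reduced form. Choose $x',z'$ with
$$\delta(x,x')=u',\qquad\delta(x',y)=\delta(y,z')=k,\qquad\delta(z',z)=v'.$$
The residue $\operatorname{Res}_J(y)$ is a product of panels, and $x',z'$ differ from $y$ in every coordinate.

Suppose that $x'$ and $z'$ agree in coordinate $j$. Change the $j$-coordinate of $y$ to this common value, obtaining $y'$. Then $\delta(x,y')=uj$ and $\delta(y',z)=jv$ are shorter than $u$ and $v$. By induction $\delta(x,z)=u(jr'j)v$ with $r'^2=1$.

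Otherwise $\delta(x',z')=k$. A letter in $\operatorname{Ter}(u)\cap\operatorname{In}(v')$ would lie outside $J$ by (W1), and would commute with $J$. By (W2) it would lie in $\operatorname{In}(v)$, and hence in $J$, which is absurd. So $u'kv'$ is reduced, and $\delta(x,z)=u'kv'=ukv$. ∎

Consequently, for $a,b\in G$,
$$\rho(a^{-1})=\rho(a)^{-1},\qquad \rho(ab)=\rho(a)\,r\,\rho(b)\ \text{ for some }r\text{ with }r^2=1. \tag{4}$$

We now construct $\iota$. For each $i$ choose $c_i$ with $\delta(c,c_i)=i$, and let $\tau_i$ be the transposition of $\lambda_i(c)$ and $\lambda_i(c_i)$. Let $\iota(i)$ be the automorphism that sends $c$ to $c_i$, acts on $i$-colours by $\tau_i$, and preserves all other colours.

Each of the elements $\iota(i)^2$, and $(\iota(i)\iota(j))^2$ for $m_{ij}=2$, preserves $\lambda$ and stabilises a residue through $c$ on which $\lambda$ is injective. So it fixes $c$, and is trivial by Lemma 2.1. Hence $\iota$ extends to a homomorphism $W\to G$. By (B1), $\rho\circ\iota$ is the identity.

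Fix $g\neq1$. By (1), every $h\in G$ is conjugate to $b\,\iota(\rho(h))$ for some $b\in G_c$. Part 1 therefore gives
$$\big|\,\|h\|_g-\|\iota(\rho(h))\|_g\,\big|\le4. \tag{5}$$

**Proof of part 3.** By (5), $\|\iota(\rho(g))\|_g\le5$. By part 1, $\|\iota(r)\|_g\le4$ for every involution $r\in W$. Hence $\|\iota(\rho(h))\|_g\le5m$, and (5) gives $\|h\|_g\le5m+4$.

Conversely, (4) shows that $\rho(xg^{\pm1}x^{-1})$ is conjugate to $r\rho(g)^{\pm1}r'$ with $r^2=r'^2=1$. So it has word length at most $3$. If $h$ is a product of $n\geq1$ conjugates of $g^{\pm1}$, then (4) gives $m\le3n+(n-1)\le4n$. The case $h=1$ is trivial. ∎

**Proof of part 4.** Homogeneous quasimorphisms are conjugation invariant and vanish on torsion elements. Every quasimorphism is at bounded distance from a unique homogeneous one [Cal, §2.2].

Let $\phi\in Q(G)$. By part 1, $\phi$ is bounded on $G_c$. By (1), $G=G_c\,\iota(W)\,G_c$. So if $\phi\circ\iota=0$, then $\phi$ is bounded, and hence zero. Restriction is therefore injective.

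Let $\psi\in Q(W)$. By (4), $\psi\circ\rho$ is a quasimorphism on $G$. Since $\rho\circ\iota$ is the identity, its homogenisation restricts to $\psi$. Restriction is therefore surjective. ∎

### Part 5

Let $|I|=2$ and $h\ne1$. Lemma 4.3 gives a chamber $y$ such that $\delta(y,hy)$ begins and ends with the same letter. In the infinite dihedral group, such an element is an involution. So $\|h\|_g\le4$ by part 1, and part 2 shows that $4$ is attained.

If $|I|\ge3$, choose a connected three-element subset $J\subseteq I$. The group $W$ retracts onto $\langle J\rangle$, which is $C_2*C_2*C_2$ or $(C_2\times C_2)*C_2$. Non-elementary hyperbolic groups have non-zero homogeneous quasimorphisms [EF]. So $Q(W)\ne0$, and $Q(G)\ne0$ by part 4. A non-zero homogeneous quasimorphism is unbounded on $G$ but bounded on each ball of $\|\cdot\|_g$. Hence $\|\cdot\|_g$ is unbounded. ∎
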